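\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\MF}{\mathcal M_F}
\newcommand{\kg}{\mathfrak g}
\newcommand{\kk}{\mathfrak k}
\newcommand{\kl}{\mathfrak l}
\newcommand{\km}{\mathfrak m}
\newcommand{\kp}{\mathfrak p}
\newcommand{\kq}{\mathfrak q}
\newcommand{\kv}{\mathfrak v}
\newcommand{\kz}{\mathfrak z}
\newcommand{\AI}{(\mathfrak{sl}_3,\mathfrak{so}_3)}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

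\title[$b$-functions and symmetric pairs]
{$b$-Functions of the Hotta-Kashiwara Module of a Symmetric Pair}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galina and Laurent deduced the regularity theorem of Harish-Chandra,
and its analogue for symmetric pairs, from a lower bound for the roots
of the $b$-functions of the Hotta-Kashiwara module. We give a short
proof of their theorem, with a corrected constant. The constant they
state is right for Lie algebras but too large for $\AI$. The corrected
one is optimal at the origin for every pair, and it still yields their
tameness criteria.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

By the regularity theorem of Harish-Chandra \cite{HC}, the characters
of a real semisimple Lie group, and more generally its invariant
eigendistributions, are given by locally integrable functions. On the
Lie algebra, such distributions solve a holonomic system studied by
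Hotta and Kashiwara \cite{HK}. Sekiguchi \cite{Se} considered the same
equations on the tangent space $\kp$ of a symmetric space. There, a
solution may be supported by the singular set. He ruled this out for
the pairs now called nice, and Levasseur and Stafford \cite{LS} gave an
algebraic proof. The structure of the module is analysed further in
\cite{BNS}.

Galina and Laurent \cite{GL} reduced these questions to an estimate on
$b$-functions. Their main theorem \cite[Theorem 1.7.2]{GL} gives, for
any symmetric pair, a stratification of $\kp$ and, along each stratum
$\Sigma$, a quasi-$b$-function whose roots are at least a number
$\mu_\Sigma$. Laurent \cite{La} later found a second proof for Lie
algebras, with finer information on the roots. It relies on the
Harish-Chandra homomorphism and on a theorem about $V$-filtrations of
inverse images, and it does not cover symmetric pairs. We know of no
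other proof.

Our purpose is to give a short proof for all symmetric pairs. We do not
prove the statement of \cite{GL} word for word, because it is false.
For $\AI$ it asserts that all roots are nonnegative, whereas an
elliptic integral produces the root $-1/2$. The number $\mu_\Sigma$ is
a minimum over distinguished nilpotent elements, and the minimum has to
be taken over all nilpotent elements. With this one change we prove the
whole theorem, for the same strata, vector fields and ideals. The new
constant $\nu_\Sigma$ equals $\mu_\Sigma$ for Lie algebras, so in that
case we get the original statement. In general $\nu_\Sigma$ is the best
constant that depends, as $\mu_\Sigma$ does, only on the centralizer
pair. All our references to \cite{GL} concern its arXiv text; we have
not been able to compare it with the journal version.

The proof starts from one identity in a Weyl algebra, which is obtained
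by Fourier transform. This step is the argument of
\cite[Proposition 3.4.2]{GL}, and we reprove it. The simplification is
in all that follows it. We choose the identity to be homogeneous for two
commuting gradings, and we take radial parts twice. The first grading
controls the error made in passing to the centralizer of a semisimple
element. The second shows that this error is still of positive degree
on a slice to a nilpotent orbit. This one computation replaces the
induction on the pair, and the separate arguments of
\cite[3.4.4, 3.4.6--3.4.9]{GL} for the center, for semisimple points,
for non-graded ideals and for nilpotent orbits. The stratification is
read off from the same coordinates. No result on holonomic modules,
characteristic varieties or inverse images is used.

The tools themselves are classical. Radial parts go back to
Harish-Chandra. The coordinates are those of \cite{Se} and \cite{GL},
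and the weighted dilations are the contracting action on a Slodowy
slice \cite{Sl}. The strata are the analogues of the decomposition
classes of \cite{BK}. That only the principal symbols of the equations
matter was observed for Lie algebras in \cite{La}.

There are three sections. The first contains the definitions and the
statements, and the second two elementary lemmas. In the third we prove
the main theorem (\S\S\ref{sec:strat}--\ref{sec:proof}), and then
compare the two constants.

\section{The main results}

\subsection{Quasi-$b$-functions}

We use the following notions from \cite[\S\S1.4, 1.5]{GL}. They are
local along a submanifold $\Sigma$ of a complex manifold $X$. The sheaf
of holomorphic differential operators is denoted by $\cD_X$.

A vector field $\eta$ is \textsl{definite positive} with respect to
$\Sigma$ if, in suitable coordinates $(y,t)$, we have $\Sigma=\{t=0\}$
and $\eta=\sum w_it_iD_{t_i}$ with positive rational numbers $w_i$. Its
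\textsl{trace} is $\Tr\eta=\sum w_i$. A set is \textsl{conic} for
$\eta$ if it is invariant under the flow of $\eta$.

An operator $A$ has \textsl{degree} $k$ for $\eta$ if $[\eta,A]=kA$.
The operators which are convergent sums of operators of degree $>0$ form
$V^\eta_{-1}\cD_X$. A nonzero polynomial $b$ is a
\textsl{$b(\eta)$-function} for $\cD_X/\cI$ if $b(\eta)+Q\in\cI$ for
some $Q\in V^\eta_{-1}\cD_X$.

A \textsl{finite stratification} is a finite partition into smooth
locally closed subvarieties, such that the closure of a stratum is a
union of strata. A module is \textsl{conic-tame} if, along each non-open
stratum of some stratification, it has a $b(\eta)$-function with roots
$>-\Tr\eta$, for a field $\eta$ for which its singular support is
conic.

\subsection{Symmetric pairs}\label{sec:pairs}

Let $\kg=\kk\oplus\kp$ be a complex reductive symmetric pair, and $K$
the connected group with Lie algebra $\kk$. We fix a nondegenerate
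invariant symmetric form on $\kg$, preserved by the involution. It
identifies $S(\kp)$ with the polynomials on $\kp$, and we write $P(D)$
for the operator with constant coefficients attached to $P$. For
$a\in\kk$, let $\tau(a)$ be the vector field $x\mapsto[x,a]$. If $F$ is
an ideal of finite codimension in $S(\kp)^K$, the Hotta-Kashiwara module
is
\[
\MF=\cD_\kp/\cI_F,\qquad
\cI_F=\cD_\kp\,\tau(\kk)+\sum_{P\in F}\cD_\kp\,P(D).
\]

Centralizers are denoted by exponents. We shall use these results of
Kostant and Rallis \cite{KR}.
\begin{itemize}
\item[(a)] The Jordan components of an element of $\kp$ lie in $\kp$.
Every semisimple element is $K$-conjugate to an element of a fixed
Cartan subspace.
\item[(b)] The nilpotent elements of $\kp$ are the common zeros of the
invariant polynomials without constant term. They form finitely many
$K$-orbits.
\item[(c)] A nilpotent $n\in\kp$ belongs to a \textsl{normal triple}
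$(n,h,f)$, that is $h\in\kk$, $f\in\kp$, $[h,n]=2n$, $[h,f]=-2f$ and
$[n,f]=h$. For $n=0$ we take $h=f=0$.
\end{itemize}

Let $x=s+n$ be the Jordan decomposition of $x\in\kp$. The point $x$
belongs to the regular semisimple set $\kp_{rs}$ if and only if
$\dim\kp^s$ is the rank of $\kp$. We set
\[
\kg_s=[\kg^s,\kg^s],\qquad \kl=\kk\cap\kg_s,\qquad \kq=\kp\cap\kg_s,
\]
and we let $\kz$ be the intersection of $\kp$ with the center of
$\kg^s$. Then $\kg_s=\kl\oplus\kq$ is a semisimple symmetric pair,
$\kp^s=\kz\oplus\kq$, $s\in\kz$ and $n\in\kq$. Let $L\subset K$ be the
connected subgroup with Lie algebra $\kl$. The \textsl{stratum} of $x$
is
\[
\Sigma=K.\{\,s'+n\mid s'\in\kz,\ \kg^{s'}=\kg^s\,\}.
\]
These are the strata of \cite[\S3.2]{GL}.

Choose a normal triple $(n,h,f)$ in $\kg_s$ and a basis
$e_1,\dots,e_r$ of $\kq^f$ with $[h,e_i]=-\lambda_ie_i$,
$\lambda_i\in\N$. Put $w_i=1+\lambda_i/2$ and
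\[
\lambda_\kq(n)=\sum_i(\lambda_i+2)-\dim\kq,\qquad
t_\kq(n)=\sum_iw_i=\tfrac12\bigl(\lambda_\kq(n)+\dim\kq\bigr).
\]
The first of these is Sekiguchi's number. We define
\[
\nu_\kq=\min\{\,\tfrac12(\lambda_\kq(n')-\dim\kq)\mid
n'\in\kq\text{ nilpotent}\,\}=\min_{n'}t_\kq(n')-\dim\kq .
\]
The numbers $t_\Sigma=t_\kq(n)$ and $\nu_\Sigma=\nu_\kq$ depend only on
$\Sigma$. Both are $0$ when $\kq=0$.

\subsection{Statement of the theorems}

\begin{thm}\label{thm:main}
The sets $\Sigma$ form a finite stratification of $\kp$. Near each point
of a stratum $\Sigma$ there is a vector field $\eta_\Sigma$ with the
following properties.

{\rm(i)} It is definite positive with respect to $\Sigma$, its trace is
$t_\Sigma$, and $\kp-\kp_{rs}$ is conic for it.

{\rm(ii)} For every ideal $F$ of finite codimension in $S(\kp)^K$, the
module $\MF$ has a $b(\eta_\Sigma)$-function whose roots lie in
$\nu_\Sigma+\frac12\N$. This polynomial depends only on $F$ and on the
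$K$-conjugacy class of $\kg^s$.
\end{thm}

A nonzero nilpotent $n\in\kq$ is \textsl{distinguished} if all elements
of $\kq^n$ are nilpotent. The constant stated in \cite{GL} is
\[
\mu_\Sigma=\min\ \tfrac12\bigl(\lambda_{\kq'}(n')-\dim\kq'\bigr).
\]
Here $\kq'$ runs over the spaces attached, as in \S\ref{sec:pairs}, to
the semisimple elements of $\kq$, and $n'$ over the distinguished
elements of $\kq'$. The space $\kq'=0$ contributes $0$.

\begin{prop}\label{prop:compare}
If the word ``distinguished'' is replaced by ``nilpotent'' in the
definition of $\mu_\Sigma$, the result is $\nu_\Sigma$. Hence
$\nu_\Sigma\le\mu_\Sigma$, with equality whenever $\lambda_\kq(\cdot)$
attains its minimum at a distinguished element. In the diagonal case,
where $\kp$ is a Lie algebra with its adjoint action,
$\nu_\Sigma=\mu_\Sigma=\frac12(\rank\kq-\dim\kq)$.
\end{prop}

\begin{cor}\label{cor:tame}
Assume that $\lambda_\kq(n)>0$ for every semisimple $s\in\kp$ and every
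distinguished $n\in\kq$. Then $\nu_\Sigma>-t_\Sigma$ for every non-open
stratum.
\end{cor}

The singular support of $\MF$ is $\kp-\kp_{rs}$ \cite[\S1.7]{GL}, so the
conclusion means that $\MF$ is conic-tame. The hypothesis holds in the
diagonal case, and for nice pairs by \cite{Se}. Thus we recover
Theorem 1.6.2 and Corollaries 1.7.4 and 1.7.5 of \cite{GL}, from which
the results on invariant eigendistributions are deduced there.
Corollary 1.7.4 asserts only weak tameness under this hypothesis. We
claim no priority for the resulting local integrability on nice pairs;
see also \cite{Ha}.

Finally, the constant $\nu_\Sigma$ cannot be improved. If $\kg$ is
semisimple, then $\{0\}$ is a stratum with $\kq=\kp$, and its vector
field, here as in \cite{GL}, is the Euler field $\theta$.

\begin{prop}\label{prop:sharp}
Let $\kg$ be semisimple, and let $F$ be the ideal of invariants without
constant term. Then $\nu_\kp$ is a root of every $b(\theta)$-function
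for $\MF$ along $\{0\}$. For $\AI$ we have $\nu_\kp=-1/2$, while
$\mu_\Sigma=0$ for all strata.
\end{prop}

\section{Two lemmas on differential operators}

\subsection{Sections supported by a submanifold}

The first lemma is a form of \cite[Lemma 2.1.1]{GL}.

\begin{lem}\label{lem:euler}
Let $\eta=\sum w_it_iD_{t_i}$ with $w_i\in\frac12\N$ positive. Let $u$
be an element of a $\cD$-module which is annihilated by all monomials
$t^\alpha$ of large degree. Then $\beta(\eta)u=0$ for a nonzero
polynomial $\beta$ with roots in $-\Tr\eta-\frac12\N$.
\end{lem}

\begin{proof}
Call $\langle w,\alpha\rangle$ the weight of $t^\alpha$. Suppose that
$u$ is annihilated by the monomials of weight $>j$, where
$j\in\frac12\N$. Since $\eta+\Tr\eta=\sum w_iD_{t_i}t_i$, we have
\[
t^\alpha(\eta+\Tr\eta+j)u=\sum_iw_iD_{t_i}t_it^\alpha u
+(j-\langle w,\alpha\rangle)\,t^\alpha u ,
\]
and this vanishes as soon as $t^\alpha$ has weight $\ge j$. So
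$(\eta+\Tr\eta+j)u$ satisfies the assumption with $j-\frac12$ in place
of $j$. We repeat this down to $j=0$, where the element obtained is
annihilated by $1$.
\end{proof}

\subsection{Radial parts}

Let a complex Lie group $K$ act on a manifold $X$, with infinitesimal
action $\tau$. Let $Y$ be a submanifold through a point $x$, and let
$\kv\subset\kk$ be a subspace such that
\[
\kv\times Y\longrightarrow X,\qquad (a,y)\longmapsto\exp(a).y
\]
is a local isomorphism at $(0,x)$. Through this product decomposition,
we regard operators on $Y$ as operators on $X$ near $x$.

The \textsl{radial part} of an operator $P$ on $X$ is the operator
$P^\flat$ on $Y$ such that $P^\flat\varphi=(P\varphi)|_{a=0}$ for the
functions $\varphi$ independent of $a$. To compute it, write the
coefficients of $P$ on the left, delete the terms containing some
$D_{a_i}$, and put $a=0$.

\begin{lem}\label{lem:radial}
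The fields $D_{a_i}$ belong to $\cO_X\,\tau(\kk)$. If a left ideal $\cI$
of $\cD_{X,x}$ contains $\tau(\kk)$ and $P$, then it contains $P^\flat$.
\end{lem}

\begin{proof}
At the point $\exp(a).y$, the field $D_{a_i}$ is given by the action of
the element $(\partial_{a_i}\exp a)\exp(-a)$ of $\kk$, which is
holomorphic in $a$. This is the first assertion.

Hence $D_{a_i}\in\cI$, and we may assume that $P$ contains no
$D_{a_i}$. Let $\partial_a^\alpha P$ be obtained by differentiating the
coefficients of $P$. It is an iterated commutator of $P$ with the
$D_{a_i}$, so it lies in $\cI$. Let $\cD(m)$ be the finitely generated
$\cO_{X,x}$-module of operators of order at most $m$, the order of $P$.
By Taylor's formula, for every $N$,
\[
P^\flat\equiv\sum_{|\alpha|<N}\frac{(-a)^\alpha}{\alpha!}\,
\partial_a^\alpha P \pmod{(a)^N\cD(m)} .
\]
Krull's intersection theorem, applied to $\cD(m)/(\cI\cap\cD(m))$, now
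gives $P^\flat\in\cI$.
\end{proof}

\section{The Hotta-Kashiwara module}

\subsection{Coordinates and stratification}\label{sec:strat}

We fix $x=s+n$ and keep the notation of \S\ref{sec:pairs}. Let
$\km=[s,\kg]$ be the orthogonal complement of $\kg^s$, and set
\[
Y=\{\,y=s+z+v\mid z\in\kz,\ v\in\kq,\ \ad y
\text{ is invertible on }\km\,\}.
\]
This is an $L$-stable open subset of $\kp^s$, and it contains $s+\C n$.
For $y\in Y$, the map $\ad y$ is a bijection from $\kk\cap\km$ onto
$\kp\cap\km$, the orthogonal complement of $\kp^s$ in $\kp$. Therefore
the $L$-equivariant map
\begin{equation}\label{eq:chart1}
(\kk\cap\km)\times Y\longrightarrow\kp,\qquad
(a,y)\longmapsto\exp(a).y
\end{equation}
is a local isomorphism at every point of $\{0\}\times Y$.

Next, let $\kv$ be an $\ad h$-stable complement of $\kl^n$ in $\kl$. The
representation theory of $\mathfrak{sl}_2$ gives
$\kq=[\kv,n]\oplus\kq^f$. So the formula
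\begin{equation}\label{eq:chart2}
v=\exp(a').\Bigl(n+\sum t_ie_i\Bigr),\qquad a'\in\kv,
\end{equation}
defines coordinates $(a',t)$ on $\kq$ near $n$. In them the orbit $L.n$
is $\{t=0\}$, since it contains this submanifold and has the same
dimension. Altogether $(a,a',z,t)$ are coordinates on $\kp$ near $x$,
and we put
\[
\eta=\eta_\Sigma=\sum w_it_iD_{t_i}.
\]

Let $\theta$ be the Euler field of $\kq$, and let
$E=\theta+\frac12\tau(h)$. The flow of $E$ at time $c$ is
$v\mapsto e^c\exp(-ch/2).v$. It fixes $n$, and it sends the point
$(a',(t_i))$ to $(e^{-c\ad h/2}a',(e^{cw_i}t_i))$. In a basis of $\kv$
which diagonalizes $\ad h$, we thus have constants $m_j$ such that
\begin{equation}\label{eq:E}
E=\theta+\tfrac12\tau(h)=\eta+\sum m_j\,a'_jD_{a'_j}.
\end{equation}

\begin{prop}\label{prop:strat}
The sets $\Sigma$ form a finite stratification. Near $x$, the stratum of
$x$ is $\{t=0\}$, and $\kp-\kp_{rs}$ is conic for $\eta$.
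\end{prop}

\begin{proof}
A point $s'+n'$ is in the stratum $\Sigma$ of $x$ if and only if
$(\kg^{s'},n')$ is $K$-conjugate to $(\kg^s,n)$. So the strata form a
partition. It is finite by (a) and (b), since the elements of a Cartan
subspace have finitely many centralizers. Each stratum is connected and
constructible, being the image of the product of $K$ with a Zariski open
subset of $\kz$.

Let $y=s+z+v\in Y$, and let $v=v_s+v_n$ be the Jordan decomposition of
$v$. The Jordan components of $y$ are $s'=s+z+v_s$ and $v_n$. Like
$\ad y$, the map $\ad s'$ is invertible on $\km$, hence
\begin{equation}\label{eq:centralizer}
\kg^{s'}=(\kg^s)^{v_s}.
\end{equation}
So the stratum of $y$ does not depend on $z$. Consequently the stratum
of the point $(a,a',z,t)$ depends only on $t$, and it is $\Sigma$ when
$t=0$.

Conversely, suppose that $y\in\Sigma$. Then $\dim\kg^{s'}=\dim\kg^s$,
which forces $v_s=0$. Also $\dim\kk^y=\dim\kk^x$, so that $L.v$ is a
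nilpotent orbit of the same dimension as $L.n$. There are finitely many
such orbits, and only $L.n$ has $n$ in its closure. For $y$ near $x$ we
conclude that $v\in L.n$, that is $t=0$.

Thus $\Sigma$ is smooth and locally closed. The closure of another
stratum is defined near $x$ by a condition on $t$ alone. Its
intersection with $\Sigma$ is therefore open and closed in $\Sigma$, so
it is empty or equal to $\Sigma$.

Finally, by \eqref{eq:centralizer}, $y\in\kp_{rs}$ if and only if
$\dim\kz+\dim\kq^{v_s}$ is the rank of $\kp$. This condition on $v$ is
invariant under $L$ and under dilations, hence under the flow of $E$. It
depends only on $t$, so by \eqref{eq:E} it is invariant under the flow
of $\eta$.
\end{proof}

\subsection{Fourier transform}\label{sec:fourier}

Let $W$ be the algebra of differential operators with polynomial
coefficients on $\kq$. In orthonormal coordinates, the Fourier transform
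is the automorphism $v_i\mapsto D_{v_i}$, $D_{v_i}\mapsto-v_i$ of $W$.
It fixes the fields $\tau(a)$, $a\in\kl$, because their matrices are
antisymmetric. It sends $\theta$ to $-\theta-\dim\kq$, and $p(D)$ to
$\pm p$ for every homogeneous polynomial $p$.

\begin{prop}\label{prop:fourier}
Let $q_1,\dots,q_m$ be homogeneous $L$-invariant polynomials on $\kq$
whose common zeros are nilpotent. There is a nonzero polynomial $b$,
with roots in $\nu_\kq+\frac12\N$, such that
$b(\theta)\in W\tau(\kl)+\sum Wq_j(D)$.
\end{prop}

\begin{proof}
Let $u$ be the class of $1$ in $M=W/(W\tau(\kl)+\sum Wq_j)$. Call a
nonzero polynomial \textsl{admissible} if its roots lie in
$-\min_{n'}t_\kq(n')-\frac12\N$. It suffices to find an admissible
$\beta$ with $\beta(\theta)u=0$. Indeed, by Fourier transform,
$b(T)=\beta(-T-\dim\kq)$ is then the required polynomial.

The support of an element of $M$ is the zero set of its annihilator in
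$\C[\kq]$. Differential operators do not enlarge supports, so all
supports consist of nilpotent elements. Since $\theta$ commutes with
$\tau(\kl)$, each element $\beta(\theta)u$ is annihilated by
$\tau(\kl)$. Its support is therefore a union of nilpotent $L$-orbits.

Choose an admissible $\beta$ for which the support $Z$ of
$u'=\beta(\theta)u$ is minimal, and suppose that $Z$ is not empty. Take
$n'\in Z$ with an orbit of maximal dimension. In the coordinates
\eqref{eq:chart2} attached to $n'$, the set $Z$ is $\{t=0\}$. We work in
the analytic stalk $\cO_{\kq,n'}\otimes_{\C[\kq]}M$. By the
Nullstellensatz, the monomials $t^\alpha$ of large degree annihilate
$u'$ there. As $\Tr\eta=t_\kq(n')$, Lemma \ref{lem:euler} gives an
admissible $\beta'$ with $\beta'(\eta)u'=0$.

By \eqref{eq:E} and Lemma \ref{lem:radial}, $\theta-\eta$ belongs to
$\cO_\kq\,\tau(\kl)$, so it annihilates every $\theta^ku'$. Hence
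$\beta'(\theta)u'=\beta'(\eta)u'=0$ in the stalk. The analytic local
ring is faithfully flat over the algebraic one, so $n'$ is not in the
support of $(\beta'\beta)(\theta)u$. This support is contained in $Z$,
which contradicts the minimality of $Z$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:strat} gives everything except (ii), which we
prove at the point $x=s+n$ in three steps.

\smallskip
\textsl{An identity on $\kq$.} Let $p_1,\dots,p_m$ be homogeneous
generators of positive degree of the algebra $S(\kp)^K$. As $F$ has
finite codimension, it contains an element $P_j$ which is a nonconstant
monic polynomial in $p_j$. Let $d_j$ be the degree of $P_j$ on $\kp$,
and let $q_j$ be the restriction to $\kq$ of its homogeneous part of
degree $d_j$. Then $q_j$ is a power of $p_j|_\kq$, so by (b) the common
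zeros of the $q_j$ are nilpotent. Proposition \ref{prop:fourier} gives a
polynomial $b$ with roots in $\nu_\Sigma+\frac12\N$, depending only on
$F$ and on the class of $\kg^s$, and operators $B_j\in W$ such that
\begin{equation}\label{eq:identity}
b(\theta)\equiv\sum B_j\,q_j(D_v)\pmod{W\tau(\kl)}.
\end{equation}
The commutators with $\theta$ and with $\tau(h)$ define a bigrading of
$W$, for which $W\tau(\kl)$ is homogeneous. The bidegree of $b(\theta)$
is $(0,0)$ and that of $q_j(D_v)$ is $(-d_j,0)$. Taking the component of
bidegree $(0,0)$ in \eqref{eq:identity}, we may assume that
\begin{equation}\label{eq:bidegree}
[\theta,B_j]=d_jB_j,\qquad[\tau(h),B_j]=0 .
\end{equation}

\smallskip
\textsl{Radial parts on $Y$.} We regard $W$ as acting on $Y$ in the
variable $v$. Let $\cJ$ be the left ideal of those germs in $\cD_{Y,x}$
which, through \eqref{eq:chart1}, belong to $\cI_F$. By Lemma
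\ref{lem:radial}, $\cJ$ contains $\tau(\kl)$, since these fields are
tangent to $Y$. It also contains the radial parts $P_j^\flat$ of the
operators $P_j(D)$.

The operator $P_j^\flat$ is holomorphic on the whole of $Y$, is
$L$-invariant, and has order at most $d_j$. Along $Y$ the directions of
$a$ are orthogonal to $\kp^s$. So the symbol of order $d_j$ of
$P_j^\flat$ is the restriction to $\kp^s=\kz\oplus\kq$ of the part of
degree $d_j$ of $P_j$. It follows that each term of
$P_j^\flat-q_j(D_v)$ contains at most $d_j-1$ derivations in $v$. Set
\[
R=\sum B_j\bigl(P_j^\flat-q_j(D_v)\bigr).
\]
By \eqref{eq:identity}, $b(\theta)+R\in\cJ$.

Expand the coefficients of $P_j^\flat$ in homogeneous polynomials of
$v$. These series converge uniformly near $x$. Indeed $Y$ is open and
contains $s+\C n$, so it contains $s+z+cv$ for $|c|\le2$ and $(z,v)$
near $(0,n)$. In this way $P_j^\flat-q_j(D_v)$ becomes a sum of terms of
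degree $\ge1-d_j$ for $\theta$. These terms commute with $\tau(h)$, by
$L$-invariance. With \eqref{eq:bidegree} we obtain
\begin{equation}\label{eq:R}
R=\sum_{k\ge1}R_k,\qquad[\theta,R_k]=kR_k,\qquad[\tau(h),R_k]=0 .
\end{equation}

\smallskip
\textsl{Radial parts on the slice.} By \eqref{eq:R}, $R_k$ has degree
$k$ for $E=\theta+\frac12\tau(h)$. Moreover $b(E)-b(\theta)$ lies in
$W\tau(h)$, since $\theta$ and $\tau(h)$ commute. Hence
$b(E)+R\in\cJ$.

We apply Lemma \ref{lem:radial} a second time, to the action of $L$ on
$Y$ and to the submanifold $\{a'=0\}$, and denote this radial part by
$\natural$. By \eqref{eq:E}, $E$ acts as $\eta$ on the functions
independent of $a'$, so $b(E)^\natural=b(\eta)$. By \eqref{eq:E} again,
each monomial in the coordinates $(a',z,t)$ and their derivations is
homogeneous for $E$. The operation $\natural$ keeps the monomials which
involve neither $a'$ nor $D_{a'}$, and these have the same degree for
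$\eta$ as for $E$. So $R_k^\natural$ has degree $k$ for $\eta$, and
\[
b(\eta)+\sum_{k\ge1}R_k^\natural\in\cJ\subset\cI_F,\qquad
\sum_{k\ge1}R_k^\natural\in V^\eta_{-1}\cD_\kp .\qedhere
\]
\end{proof}

\subsection{Sekiguchi's numbers}

\begin{lem}\label{lem:numbers}
Let $\kg$ be semisimple, let $s\in\kp$ be semisimple, and let $n\in\kq$
be nilpotent. Then
\[
\dim\kz\le\lambda_\kp(n)-\lambda_\kq(n)\le\dim\kp-\dim\kq .
\]
\end{lem}

\begin{proof}
Take the normal triple in $\kg_s$, so that
$\kp^f=\kq^f\oplus\kz\oplus(\kp\cap\km)^f$. Let
$-\lambda'_1,\dots,-\lambda'_k$ be the eigenvalues of $\ad h$ on the
last two summands; they vanish on $\kz$. The map $\ad s$ commutes with
the triple and exchanges $\kp\cap\km$ and $\kk\cap\km$. So
$(\kp\cap\km)^f$ is half of $\km^f$ in each weight, and
\[
\sum(\lambda'_i+1)=\dim\kz+\tfrac12\dim\km=\dim\kp-\dim\kq .
\]
Therefore
$\lambda_\kp(n)-\lambda_\kq(n)=\sum(\lambda'_i+2)-\sum(\lambda'_i+1)=k$,
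and $k$ lies between the two bounds.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
The second inequality of the lemma, applied to the pair $\kg_s$, gives
$\lambda_\kq(n')-\dim\kq\le\lambda_{\kq'}(n')-\dim\kq'$. So the minimum
over all $\kq'$ and all nilpotent $n'\in\kq'$ is attained for
$\kq'=\kq$, and it is $\nu_\kq$. In the diagonal case
$\sum(\lambda_i+1)=\dim\kq$, hence $\lambda_\kq(n)=\dim\kq^n$. The
minimum of this number is $\rank\kq$. It is attained at a regular
nilpotent element, which is distinguished if $\kq\ne0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tame}]
We show by induction on $\dim\kq$ that $\lambda_\kq(n)>0$ for every
nilpotent $n$ when $\kq\ne0$. If $n$ is not distinguished, it commutes
with a nonzero semisimple $s'\in\kq$. By \eqref{eq:centralizer}, the
corresponding space $\kq'$ is the one attached to
$s+\varepsilon s'\in\kp$ for small $\varepsilon\ne0$. The first
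inequality of the lemma and the induction hypothesis give
$\lambda_\kq(n)>\lambda_{\kq'}(n)\ge0$.

On a non-open stratum $\kq\ne0$, and
$2(\nu_\Sigma+t_\Sigma)=\min_{n'}\lambda_\kq(n')+\lambda_\kq(n)>0$.
\end{proof}

\subsection{Optimality of the bound}

Here $\kg$ is semisimple, $s=0$, $\kq=\kp\ne0$, and $F$ is generated by
the homogeneous invariants $p_j$. Let $b$ be a $b(\theta)$-function
along $\{0\}$. The generators of $\cI_F$ are homogeneous for $\theta$.
Taking the part of degree $0$ in the relation $b(\theta)+Q\in\cI_F$, we
get an identity between operators with polynomial coefficients:
\begin{equation}\label{eq:graded}
b(\theta)\in W\tau(\kk)+\sum Wp_j(D).
\end{equation}

We first treat $\AI$ by a direct computation, independent of all that
precedes. It was suggested by the known link between this pair and
elliptic curves; see \cite{CVX}.

\begin{proof}[Proof of Proposition \ref{prop:sharp} for $\AI$]
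The space $\kp$ consists of the symmetric $3\times3$ matrices of trace
$0$, and has dimension $5$. There are three nilpotent orbits:
\[
\begin{array}{c|c|c|c}
\text{rank of }n&(\lambda_i)&\lambda_\kp(n)&\text{distinguished}\\ \hline
0&(0,0,0,0,0)&5&\text{no}\\
1&(0,1,2)&4&\text{no}\\
2&(2,4)&5&\text{yes}
\end{array}
\]
Indeed, a nilpotent element of rank $1$ is $\xi\xi^T$ with $\xi$
isotropic. It commutes with the semisimple element
$\zeta\zeta^T-\frac13I$, where $\zeta$ is a unit vector orthogonal to
$\xi$. The only other nonzero $\kq$ comes from
$(\mathfrak{sl}_2,\mathfrak{so}_2)$, where $\lambda_\kq(n)=\dim\kq=2$
for all $n$. Hence all $\mu_\Sigma$ are $0$, and $\nu_\kp=-1/2$.

For $X\in\kp$ near $X_0=\operatorname{diag}(1,1,-2)$, set
\[
\phi(X)=\oint_{|u-1|=1}\det(uI-X)^{-1/2}\,du .
\]
The circle encloses two eigenvalues, so the square root is single-valued
on it. The function $\phi$ is holomorphic, it is annihilated by
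$\tau(\kk)$, and $\phi(X_0)=\pm2\pi i/\sqrt3\ne0$. Rescaling $u$ shows
that $\theta\phi=-\frac12\phi$.

For real $X$ and large real $u$, we have
\[
\det(uI-X)^{-1/2}=\pi^{-3/2}\int_{\R^3}e^{\xi^TX\xi-u|\xi|^2}\,d\xi .
\]
Let $p$ be invariant and homogeneous of degree $d>0$, and use the trace
form to define $p(D)$. This operator multiplies the integrand by
$p(\xi\xi^T-\frac13|\xi|^2I)$, which by invariance is $c|\xi|^{2d}$ for
a constant $c$. Therefore
\[
p(D)\det(uI-X)^{-1/2}=c\,(-D_u)^d\det(uI-X)^{-1/2}.
\]
This identity extends to all branches by analytic continuation, and
integration over the circle gives $p(D)\phi=0$. Applying
\eqref{eq:graded} to $\phi$, we find $b(-1/2)=0$.
\end{proof}

\begin{rmk}
The example locates the error in \cite{GL}. The proof of Proposition
3.4.7 there asserts that, near a semisimple point $s\ne0$, the generator
of $\MF$ is annihilated by a polynomial in the Euler field of $\kp$ with
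roots $\ge\mu_{\{0\}}$. The induction hypothesis concerns only the Euler
field of $\kq$, and $\phi$ contradicts the assertion at $s=X_0$.

Other vector fields would not repair the statement. With roots $\ge0$
along all strata, \cite[Proposition 1.5.10]{GL} would put the
multivalued continuation of $\phi$ in $L^p_{loc}$ for every finite $p$.
But a nonzero function on $\C^5$ which is homogeneous of degree $-1/2$
is not in $L^{20}$ near $0$.
\end{rmk}

For a general pair we use the classical construction of the first
residue of a complex power. Related integrability thresholds for
characters are studied in \cite{GGH}.

\begin{proof}[Proof of Proposition \ref{prop:sharp} in general]
Let $\rho=\sum|p_j|^{1/\deg p_j}$. This function is $K$-invariant,
satisfies $\rho(cx)=|c|\rho(x)$, and vanishes exactly on the nilpotent
cone. Put $\gamma_0=\min_nt_\kp(n)=\nu_\kp+\dim\kp$. We claim that, for
$\gamma>0$, the function $\rho^{-2\gamma}$ is locally integrable on
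$\kp$ if and only if $\gamma<\gamma_0$.

In the coordinates \eqref{eq:chart2} at a nilpotent point $n$, $\rho$
depends only on $t$. It is multiplied by $c>0$ when each $t_i$ is
multiplied by $c^{w_i}$. Put $|t|=\max|t_i|^{1/w_i}$, and let
$I\in\,]0,\infty]$ be the integral of $\rho^{-2\gamma}$ over the shell
$\varepsilon/2\le|t|\le\varepsilon$. The integral over
$|t|\le\varepsilon$ is then
\[
I\sum_{k\ge0}4^{-k(t_\kp(n)-\gamma)} .
\]
If $\gamma\ge\gamma_0$, this is infinite for some $n$. Now let
$\gamma<\gamma_0$. The points near which $\rho^{-2\gamma}$ is not
integrable form a closed union $Z$ of nilpotent orbits. If $Z$ is not
empty, take $n\in Z$ with an orbit of maximal dimension. For small
$\varepsilon$ the shell misses $Z$, so $I$ is finite. The series
converges, and this contradicts $n\in Z$. The claim is proved.

Let $B$ be a closed ball centered at $0$ and $dx$ the Lebesgue measure.
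For $0<\gamma<\gamma_0$, consider the measure
\[
m_\gamma=\rho^{-2\gamma}dx\Big/\int_B\rho^{-2\gamma}dx .
\]
We have $m_\gamma(cB)=c^{2\dim\kp-2\gamma}$ for $c>0$. So, along some
sequence $\gamma\to\gamma_0$, the $m_\gamma$ converge vaguely to a
measure $m$ with $m(B)\ge1$. The denominators tend to infinity by the
claim, so $m$ is carried by the nilpotent cone, and $p_jm=0$. As a
generalized function, $m$ is $K$-invariant and satisfies
$m(cx)=|c|^{-2\gamma_0}m(x)$ for $c\in\C^*$. For the holomorphic vector
fields, this gives $\tau(\kk)m=0$ and $\theta m=-\gamma_0m$.

By the Fourier transform of \eqref{eq:graded},
$b(-\theta-\dim\kp)\,m=0$. Hence $\gamma_0-\dim\kp=\nu_\kp$ is a root
of $b$.
\end{proof}

\end{document}
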